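\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Total absolute curvature and the Einstein tensor]
{Total absolute curvature and the Einstein tensor\\ in Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghomi, Hoisington, Raffaelli, and Stavroulakis that a closed surface in a Cartan-Hadamard 3-manifold has total absolute curvature at least $4\pi$, and that only boundaries of flat convex bodies attain this value. The Einstein tensor of such a manifold is positive semidefinite and divergence free. So the divergence theorem bounds the curvature inside the convex hull of the surface in terms of the deficit in the inequality.
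\end{abstract}


\maketitle

\section{Introduction}

Let $M$ be a \emph{Cartan-Hadamard $3$-manifold}: it is complete, simply connected, and has sectional curvature $K\leq 0$. For a closed surface $\Gamma$ immersed in $M$, with Gauss-Kronecker curvature $GK$, the \emph{total absolute curvature} and the \emph{total positive curvature} are
$$
\tilde\G(\Gamma):=\int_\Gamma|GK|,\qquad\qquad \G_+(\Gamma):=\int_\Gamma\max\{GK,0\}.
$$
In $\R^3$ the least value of $\tilde\G$ is $4\pi$, and by a theorem of Chern and Lashof \cite{CL} it is attained only by convex surfaces. Gromov \cite[p.\ 66]{BGS} proposed an extension of this fact to $M$, which was recently established by Ghomi, Hoisington, Raffaelli, and Stavroulakis \cite{GHRS}. We give a simpler proof of their result:

\begin{theorem}\label{thm:main}
Every smooth closed surface $\Gamma$ immersed in $M$ satisfies $\tilde\G(\Gamma)\geq 4\pi$. If equality holds, then $\Gamma$ is embedded and bounds a flat convex body.
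\end{theorem}

Here a \emph{convex body} is a compact geodesically convex set with nonempty interior, and \emph{flat} means that $K\equiv 0$ on it. The inequality follows from Kleiner's work on convex hulls \cite{Kleiner,GS22}. The case of equality was settled for strictly convex surfaces by Schroeder and Strake \cite{SS}, see also \cite{GS23}, and for simply connected surfaces by Ghomi \cite{G25}, after an outline of Petrunin. The general proof in \cite{GHRS} shows that the boundary of the convex hull of $\Gamma$ is $\C^1$, embeds that boundary in $\R^3$ as a convex surface by means of holonomy and Pogorelov's theory, and extends the embedding to the hull using theorems of Schur, Reshetnyak, and Kirszbraun type. Another route is provided by Ghomi and Stavroulakis \cite[Thm.\ 1.1]{GSt}, whose results include the case of equality for nonsmooth convex surfaces. They develop an Alexandrov-Bakelman-Pucci method for Thom forms on the tangent bundle.

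We replace these constructions by one integration by parts, which also gives a quantitative statement. Let $C$ be the \emph{convex hull} of $\Gamma$, i.e., the smallest closed convex set containing it, and let $\Scal$ be the scalar curvature of $M$.

\begin{theorem}\label{thm:deficit}
For every smooth closed surface $\Gamma$ immersed in $M$ there is a constant $c>0$, depending only on $M$ and $C$, such that
$$
\G_+(\Gamma)\geq 4\pi+c\left(\int_C|\Scal|\right)^2.
$$
\end{theorem}

The proof rests on the Einstein tensor $E$ of $M$. By the Gauss-Bonnet theorem, the total curvature of a sphere in $M$ with unit normal $\nu$ exceeds $4\pi$ by $\int E(\nu,\nu)$. Since $E$ is positive semidefinite and divergence free, this integral controls the curvature of $M$ inside the sphere (Proposition \ref{prop:einstein}). We apply this observation to the outer parallel surfaces of $C$, whose total curvature is at most $\G_+(\Gamma)$ in the limit (Proposition \ref{prop:hull}). The latter fact is due to Kleiner, and is used in \cite{GHRS} as well. We include a short proof of it, so that apart from textbook material we rely only on the Euclidean theorem of Chern and Lashof. No regularity of $\partial C$ is needed.

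\section{The Einstein Tensor}\label{sec:einstein}

Let $g=\langle\cdot,\cdot\rangle$ be the metric of $M$, which we use to identify symmetric $2$-tensors with self-adjoint operators. The \emph{Einstein tensor} is
$$
E:=\Ric-\tfrac12\Scal\, g.
$$
The contracted second Bianchi identity states that $\Div E=0$. If $e_1,e_2,e_3$ is an orthonormal basis and $K_{ij}$ is the curvature of the plane spanned by $e_i$ and $e_j$, then $E(e_1,e_1)=(K_{12}+K_{13})-(K_{12}+K_{13}+K_{23})=-K_{23}$. So for every unit vector $v$,
\begin{equation}\label{eq:E}
E(v,v)=-K(v^\perp)\geq 0.
\end{equation}
In particular $\tr E=|\Scal|/2$, and $K$ vanishes wherever $\Scal$ does.

Fix $o\in M$, and let $X$ be the gradient of the smooth function $\dist(o,\cdot)^2/2$. By the Hessian comparison theorem \cite[Thm.\ 11.7]{Lee}, $\nabla X\geq g$.

\begin{proposition}\label{prop:einstein}
Let $\Omega\subset M$ be a bounded open set with $\C^1$ boundary and outward unit normal $\nu$. Then
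$$
\left(\int_\Omega\tr E\right)^2\leq\int_{\partial\Omega}E(X,X)\int_{\partial\Omega}E(\nu,\nu).
$$
\end{proposition}

\begin{proof}
Since $\Div E=0$, $E\geq0$, and $\nabla X\geq g$, we have
$$
\Div(EX)=\tr(E\circ\nabla X)\geq\tr E\geq 0.
$$
Hence, by the divergence theorem and the Cauchy-Schwarz inequality for the semidefinite form $E$,
$$
\int_\Omega\tr E\leq\int_{\partial\Omega}E(X,\nu)\leq\left(\int_{\partial\Omega}E(X,X)\right)^{1/2}\left(\int_{\partial\Omega}E(\nu,\nu)\right)^{1/2}.\qedhere
$$
\end{proof}

\begin{note}
The ingredients of this proof are known. Integrating the Bianchi identity against a vector field is the device behind the Pohozaev-Schoen identity \cite{Schoen}, and the sign of $E$ underlies the cross curvature flow of Chow and Hamilton \cite{CH}. The implication $E(\nu,\nu)=0\Rightarrow E\nu=0$ is a form of \cite[Lem.\ 2.2]{G25}, which is used in \cite{GHRS} to show that the holonomy is trivial. The closest argument we know is Ghomi's convexity proof in \cite[Secs.\ 2, 3]{G26}. It applies the Cauchy-Schwarz inequality to a shifted Einstein tensor, and integrates by parts on a hypersurface, using its Newton tensor and a strictly convex function. Here the integration takes place in the enclosed region, using $E$ itself. Boundaries with zero curvature on their tangent planes also arise in \cite{SV}, in connection with $4$-manifolds.
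\end{note}

\section{Curvature of the Convex Hull}\label{sec:hull}

The hull $C$ is compact, because closed balls in $M$ are convex. Let $d:=\dist(C,\cdot)$, and for $t>0$ let $\Gamma_t:=d^{-1}(t)$ be the \emph{outer parallel surface} of $C$. We will see that $\Gamma_t$ is $\C^{1,1}$, so its \emph{total curvature} $\G(\Gamma_t):=\int_{\Gamma_t}GK$ is defined. The aim of this section is the following form of Kleiner's estimate \cite[pp.\ 42--43]{Kleiner}, \cite[Sec.\ 6]{GS22}.

\begin{proposition}\label{prop:hull}
$\displaystyle\liminf_{t\to0}\G(\Gamma_t)\leq\G_+(\Gamma)$.
\end{proposition}

After recording the basic properties of $\Gamma_t$ (Section \ref{subsec:parallel}), we divide it into two parts, as Kleiner does. The part which lies over $\Gamma$ contributes at most $\G_+(\Gamma)$ in the limit (Section \ref{subsec:contact}), and the rest contributes nothing (Section \ref{subsec:free}). The shape operator of a surface with unit normal $\nu$ is $\nabla\nu$, its mean curvature $H$ is the trace of this operator, and $|\Gamma_t|$ denotes area.

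\subsection{Parallel surfaces}\label{subsec:parallel}
Each $x\in M$ has a unique nearest point $\ol x\in C$, the map $x\mapsto\ol x$ is $1$-Lipschitz, and $d$ is convex \cite[Prop.\ II.2.4, Cor.\ II.2.5]{BH}. If $x\notin C$, then $\dist(\ol x,\cdot)$ is smooth near $x$ and touches the convex function $d$ from above at $x$. So $d$ is differentiable there, and
$$
\nu(x):=\nabla d(x)=-\exp_x^{-1}(\ol x)/d(x).
$$
Thus $\nu$ is a locally Lipschitz unit vector field on $M\setminus C$, and $\Gamma_t$ is a $\C^{1,1}$ surface with outward normal $\nu$.

Call $x$ \emph{regular} if $\nu$ is differentiable at $x$. At such a point $d$ has a second order Taylor expansion, with $\nabla^2d\geq0$ and $\nabla^2d(\nu,\cdot)=0$. So the principal curvatures of the parallel surface through $x$ satisfy $0\leq\kappa_1\leq\kappa_2$, and $H=\Delta d$. By Rademacher's theorem and the coarea formula, for almost every $t$ almost every point of $\Gamma_t$ is regular. Furthermore, the divergence theorem gives
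\begin{equation}\label{eq:area}
0\leq\int_s^1\left(\int_{\Gamma_t}H\right)dt=\int_{\{s<d<1\}}\Delta d=|\Gamma_1|-|\Gamma_s|,\qquad 0<s<1.
\end{equation}

\begin{lemma}\label{lem:GB}
$\G(\Gamma_t)=4\pi+\int_{\Gamma_t}E(\nu,\nu)$.
\end{lemma}

\begin{proof}
By Gauss' equation and \eqref{eq:E}, the intrinsic curvature of a smooth surface is $GK-E(\nu,\nu)$. So the formula holds for smooth spheres, by the Gauss-Bonnet theorem. Along each ray from a point of $C$, the function $d$ is convex, starts at $0$, and is unbounded. Hence it takes the value $t$ exactly once, with positive derivative. Thus $\Gamma_t$ is the radial graph of a $\C^{1,1}$ function on $\mathbf{S}^2$. Mollifying this function yields smooth spheres which converge to $\Gamma_t$ in $\C^1$, with second derivatives which are uniformly bounded and converge almost everywhere. The formula passes to the limit by dominated convergence.
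\end{proof}

\subsection{The part over $\Gamma$}\label{subsec:contact}
Set $\Gamma_t':=\{x\in\Gamma_t\mid\ol x\in\Gamma\}$. In the next lemma $t$ ranges over the values for which almost every point of $\Gamma_t$ is regular.

\begin{lemma}\label{lem:contact}
$\displaystyle\limsup_{t\to0}\int_{\Gamma_t'}GK\leq\G_+(\Gamma)$.
\end{lemma}

\begin{proof}
Let $N$ be the unit normal bundle of $\Gamma$, which covers $\Gamma$ twice, and define $F_t\colon N\to M$ by $F_t(p,w):=\exp_p(tw)$. For small $t\geq0$ this is an immersion, and the velocity $\partial_tF_t$ is a unit normal to it. Its shape operator $S_t$ and area element $dA_t$ depend smoothly on $t$. Let $\det_+S_t$ be the product of the positive parts of the two eigenvalues of $S_t$.

Suppose that $x\in\Gamma_t'$ is regular. Since $\ol x$ is a nearest point of $\Gamma$ to $x$, we have $x=F_t(z)$ for some $z=(\ol x,w)\in N$, and $\partial_tF_t(z)=\nu(x)$. Since $\Gamma\subset C$, we have $d\circ F_t\leq t$, with equality at $z$. So $F_t$ touches $\Gamma_t$ from inside at $x$, which yields $S_t(z)\geq\nabla^2d|_{T_x\Gamma_t}\geq0$. Hence $GK(x)\leq\det_+S_t(z)$, and by the area formula
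$$
\int_{\Gamma_t'}GK\leq\int_N{\det}_+S_t\,dA_t\;\longrightarrow\;\int_N{\det}_+S_0\,dA_0,\qquad\text{as } t\to0.
$$
The last integral is $\G_+(\Gamma)$, since $\det_+S_0+\det_+(-S_0)=\max\{\det S_0,0\}$.
\end{proof}

\subsection{The remaining part}\label{subsec:free}
Away from $\Gamma$ the hull cannot be strictly convex, for otherwise a cap could be cut off. We express this idea of Kleiner as a maximum principle, of the kind which defines White's $(1,0)$-sets \cite{White,G26}.

\begin{lemma}\label{lem:cap}
Let $p\in C\setminus\Gamma$, and let $f\colon M\to\R$ be twice differentiable at $p$, with $f(p)=0$ and $f\leq0$ on $C$. Then $\nabla^2f(p)$ is not positive definite.
\end{lemma}

\begin{proof}
Suppose that it is. Then, in normal coordinates $y$ centered at $p$, we have $f\geq\ell(y)+2\epsilon|y|^2$ near $p$, where $\ell$ is linear and $\epsilon>0$. The smooth function $\phi:=\ell(y)+\epsilon|y|^2$ has Hessian $2\epsilon g$ at $p$. So there is a closed ball $B$ of radius $r>0$ about $p$, disjoint from $\Gamma$, on which $\phi$ is convex and $\phi\leq f-\epsilon|y|^2$. Set
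$$
U:=\{q\in C\cap B\mid\phi(q)>-\epsilon r^2\}.
$$
Then $U$ contains $p$ and is disjoint from $\partial B$, so it is open in $C$. A geodesic with endpoints in $C\setminus U$ lies in $C$. If it met $U$, it would contain an arc in $B$ with $\phi>-\epsilon r^2$ in its interior and $\phi\leq-\epsilon r^2$ at its ends, which the convexity of $\phi$ rules out. So $C\setminus U$ is a closed convex set which contains $\Gamma$ but not $p$. This contradicts the definition of $C$.
\end{proof}

To transfer this property to $\Gamma_t$, we compose $d$ with a map which moves every point by the distance $t$, as one does for sup-convolutions of viscosity solutions.

\begin{lemma}\label{lem:free}
There is a constant $A$ such that $\kappa_1\leq At$ at all regular points of $\Gamma_t\setminus\Gamma_t'$, for $0<t\leq1$.
\end{lemma}

\begin{proof}
Given $p\in C$, unit vectors $v,w\in T_pM$, and $t\in[0,1]$, let $W$ be the vector field on $M$ obtained by parallel translation of $w$ along the geodesics from $p$, and set
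$$
F(q):=\exp_q\big(tW(q)\big),\qquad \sigma(s):=F\big(\exp_p(sv)\big).
$$
The covariant acceleration $\sigma''(0)$ depends smoothly on $(p,v,w,t)$, and vanishes when $t=0$. So by compactness $|\sigma''(0)|\leq At$ for a uniform constant $A$. Also $\sigma'(0)=J(t)$, where $J$ is the Jacobi field along $\tau\mapsto\exp_p(\tau w)$ with $J(0)=v$ and $J'(0)=0$. Since $K\leq0$, $|J|^2$ is convex, and thus $|\sigma'(0)|\geq1$.

Now let $x\in\Gamma_t\setminus\Gamma_t'$ be regular, set $p:=\ol x$, and choose $w$ so that $F(p)=x$. The function $f:=d\circ F-t$ is twice differentiable at $p$, and $f(p)=0$. Furthermore $f\leq0$ on $C$, because $\dist(q,F(q))=t$. If $df_p(v)=0$, then $\sigma'(0)$ is tangent to $\Gamma_t$, and so
$$
\nabla^2f(v,v)=\nabla^2d\big(\sigma'(0),\sigma'(0)\big)+\big\langle\nu(x),\sigma''(0)\big\rangle\geq\kappa_1(x)-At.
$$
Thus if $\kappa_1(x)>At$, then $\nabla^2f(p)$ is positive definite on the kernel of $df_p$. Consequently, for large $\lambda$, the Hessian $\lambda(\nabla^2f+\lambda\,df\otimes df)$ of $e^{\lambda f}-1$ at $p$ is positive definite. This contradicts Lemma \ref{lem:cap}.
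\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hull}]
By \eqref{eq:area}, $t\mapsto\int_{\Gamma_t}H$ is integrable on $(0,1)$, while $1/t$ is not. So there is a sequence $t_i\to0$ such that $t_i\int_{\Gamma_{t_i}}H\to0$ and almost every point of $\Gamma_{t_i}$ is regular. By Lemma \ref{lem:free}, $GK=\kappa_1\kappa_2\leq At_iH$ almost everywhere on $\Gamma_{t_i}\setminus\Gamma_{t_i}'$. Hence
$$
\G(\Gamma_{t_i})\leq\int_{\Gamma_{t_i}'}GK+At_i\int_{\Gamma_{t_i}}H,
$$
and Lemma \ref{lem:contact} finishes the argument.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:deficit}}

\subsection{The inequality}\label{subsec:inequality}
Take the point $o$ of Section \ref{sec:einstein} in $C$, and choose $a>0$ larger than $|\Gamma_1|$ times the maximum of $E(X,X)$ on $\{d\leq1\}$. For $0<t<1$ we have $|\Gamma_t|\leq|\Gamma_1|$ by \eqref{eq:area}, and so $\int_{\Gamma_t}E(X,X)\leq a$. Proposition \ref{prop:einstein} applied to $\{d<t\}\supset C$, followed by Lemma \ref{lem:GB}, gives
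$$
\frac14\left(\int_C|\Scal|\right)^2\leq a\int_{\Gamma_t}E(\nu,\nu)=a\big(\G(\Gamma_t)-4\pi\big).
$$
Letting $t\to0$ and using Proposition \ref{prop:hull} proves Theorem \ref{thm:deficit}, with $c=1/(4a)$. In particular $\tilde\G(\Gamma)\geq\G_+(\Gamma)\geq4\pi$.

\subsection{The case of equality}\label{subsec:equality}
Suppose that $\tilde\G(\Gamma)=4\pi$. Then $\G_+(\Gamma)=4\pi$ too, so $GK\geq0$ on $\Gamma$, and $\int_C|\Scal|=0$ by Theorem \ref{thm:deficit}. Also $\Gamma$ is connected, since the inequality applies to each component.

Note that $C$ has interior points. Indeed, if $p$ is a farthest point of $\Gamma$ from $o$, then the geodesic from $o$ to $p$ meets $\Gamma$ orthogonally at $p$. So the geodesics from $o$ to the points of $\Gamma$ near $p$ cover an open set. For $q\in C$ and $0<s<1$, the diffeomorphism $x\mapsto\exp_q(s\exp_q^{-1}(x))$ maps $C$ into itself. Letting $s\to0$ shows that $C$ is the closure of its interior. It follows that $\Scal$, and therefore $K$, vanishes on all of $C$.

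Identify $M$ with $\R^3$ by normal coordinates centered at $o$. The geodesics from $o$ to points of $C$ stay in $C$, so the Jacobi equation along them reads $J''=0$. Hence $g_{ij}=\delta_{ij}$ on $C$. The Christoffel symbols then vanish in the interior of $C$, and so on $C$. Thus a curve in $C$ is a geodesic if and only if it is a line segment. In particular $C$ is convex in $\R^3$. Moreover, $\Gamma$ has the same area element and shape operator in $\R^3$ as in $M$. By the Gauss-Bonnet theorem $2\pi\chi(\Gamma)=\int_\Gamma GK=4\pi$, so $\Gamma$ is an immersed sphere.

The theorem of Chern and Lashof \cite[Thm.\ 3]{CL} states that a smooth closed connected orientable surface immersed in $\R^3$ with total absolute curvature $4\pi$ is embedded as the boundary of a convex body. So $\Gamma$ bounds a Euclidean convex body $D$, which lies in $C$ because it is the Euclidean convex hull of $\Gamma$. Hence $D$ is flat, and the segments joining its points are geodesics of $M$. So $D$ is a flat convex body in $M$ bounded by $\Gamma$, which proves Theorem \ref{thm:main}.\qed

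\subsection{Generalizations}
The argument gives two further results at no extra cost.

\subsubsection{Tight surfaces}
To see that $C$ is flat we used only $\G_+(\Gamma)=4\pi$. So surfaces with this property, which are called \emph{tight}, have flat convex hulls, as was observed in \cite[Sec.\ 6.3]{GHRS}. Theorem \ref{thm:deficit} is a quantitative version of that fact.

\subsubsection{Higher dimensions}
Let $M^n$, $n\geq3$, be a Cartan-Hadamard manifold with $K\leq k\leq0$, and set $E_k:=E+\binom{n-1}{2}k\,g$. Then $\Div E_k=0$, and for any orthonormal basis $e_1,\dots,e_n$,
$$
E_k(e_1,e_1)=\sum_{2\leq i<j\leq n}(k-K_{ij})\geq0.
$$
So the proof of Proposition \ref{prop:einstein} applies to $E_k$. Consequently, \emph{if $\Omega\subset M^n$ is a bounded open set with $\C^1$ boundary, and $K=k$ on all planes tangent to $\partial\Omega$, then $K\equiv k$ on $\Omega$.} This is a gap theorem in the spirit of Greene-Wu \cite{GW} and Gromov \cite{BGS}. Unlike the corresponding statements in \cite{GS23,G25,GHRS}, it makes no assumption on the convexity or topology of $\partial\Omega$.

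\end{document}
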